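# Photon–Graviton Mixing, Quasinormal Modes and Gravitational Lensing of Charged Black Holes in Effective Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Four-derivative corrections to Einstein–Maxwell theory change both the geometry of a charged black hole and the propagation of waves on it. Recent lensing calculations treat light as a test field on a fixed metric, although photons and gravitons convert into each other near a charged hole. We derive the coupled transport equation for all four polarizations on an arbitrary electrovacuum background. To first order in the couplings, each high-frequency eigenmode of a Reissner–Nordström black hole feels one half of a basis-independent photon refractive term.

For every nonzero charge up to extremality, we obtain in closed form the four gravito-electromagnetic eikonal quasinormal branches, the critical impact parameter and both strong deflection coefficients. We also find a birefringent deflection of gravitational waves induced by the mixing. For Kerr–Newman black holes of any subextremal spin, we obtain the parity splitting of the equatorial eikonal modes. As checks, our formulas reproduce the earlier geometrical lensing coefficients and the large-$\ell$ limit of the known near-horizon spectrum.

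## I. Introduction

Many strong-field signatures of a black hole originate at its unstable circular light orbits, which form a photon surface [1]. These orbits bound the shadow and produce the logarithmic divergence of the deflection angle [2]. They also fix the quasinormal modes (QNMs) at large angular momentum [3].

Effective field theory (EFT) describes how heavy fields alter these signatures. For gravity coupled to electromagnetism, the leading parity-even corrections depend on three couplings. They deform the Reissner–Nordström (RN) solution [4] and make the vacuum birefringent [5].

Kanai [6] computed the resulting lensing and eikonal QNMs from null geodesics of the corrected metric, with strong deflection coefficients for extremal and for small charge. A sequel [7] added polarization-dependent optical metrics for photons on a fixed geometry. The coupled perturbation equations were treated by Boyce and Santos [8], who found the near-horizon modes analytically and the damped modes numerically at low multipoles. Stability and numerical spectra for the Horndeski coupling were studied in Refs. [9], slowly rotating holes in Ref. [10], and time delays on boosted RN backgrounds in Ref. [11].

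The ray calculations of Refs. [6, 7] omit the conversion of photons into gravitons in the background electric field [12, 13]. The conversion angle per orbit is of order $Q/M$ at any frequency, so it does not disappear in the eikonal limit. In flat space, its competition with Euler–Heisenberg refraction is well known [14]. Here we extend that description to curved backgrounds and to the full four-derivative theory.

Our main results are the following.

1. The transport law (17) holds on any electrovacuum background. It removes a dependence on the operator basis that is present in fixed-metric calculations.
2. Equations (30) and (31) give the corrections to the frequency and damping rate of all four eikonal RN branches.
3. Equations (36), (42) and (46) give the scattering matrix, the deflection angle and the strong deflection coefficients for arbitrary charge.
4. Equation (50) gives the parity splitting of Kerr–Newman modes without an expansion in spin or charge.

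All results are leading terms of the usual formal WKB expansion, and the observables are computed to first order in the couplings.

Sections II and III fix the notation and the action. Section IV derives the transport law, and Sec. V applies it to the RN photon surface. QNMs are treated in Sec. VI, weak and strong lensing in Secs. VII and VIII, and rotation in Sec. IX. Section X concludes. We use Gaussian units with $G=c=1$ and signature $(-+++)$.

## II. Photon Surface

We first collect the uncorrected results. Let $u=1/r$. An RN null geodesic with frequency $\omega$, angular momentum $L$ and impact parameter $b=L/\omega$ obeys

$$\Big(\frac{du}{d\phi}\Big)^2=s-U_0(u),\qquad s=\frac1{b^2},\qquad U_0=u^2-2Mu^3+Q^2u^4. \tag{1}$$

The photon sphere lies at the maximum $u_c=2/(3M+\sqrt{9M^2-8Q^2})$ of $U_0$. We define

$$q=Q^2u_c^2\in[0,\tfrac14],\qquad v=\frac{1-q}{3},\qquad D=1-2q. \tag{2}$$

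Then $Mu_c=(1+2q)/3$ and $s_c=b_c^{-2}=vu_c^2$. Extremality corresponds to $q=1/4$. With $x=u/u_c$,

$$s_c-U_0=u_c^2(1-x)^2y^2,\qquad y^2=v(1+2x)-qx^2. \tag{3}$$

As $b\to b_c$, the deflection angle behaves as $-\bar a\log(b/b_c-1)+\bar b$ [2]. The RN coefficients are [15]

$$\bar a_0=\frac1{\sqrt D},\qquad \bar b_0(q)=-\pi+\frac1{\sqrt D}\log\frac{8D^3}{v^2(2\sqrt v+\sqrt D)^2}. \tag{4}$$

## III. Effective Field Theory of Gravity and Electromagnetism

### A. Action and operator basis

By field redefinitions, the general parity-even four-derivative action can be given a form with second-order field equations [16, 17]:

$$S=\frac1{16\pi}\int\! d^4x\sqrt{-g}\,\Big[R-F^2+(c_1+\gamma)(F^2)^2+(c_2+\gamma)(F\!\cdot\!\tilde F)^2+\gamma P^{abcd}F_{ab}F_{cd}\Big]. \tag{5}$$

Here $F^2=F_{ab}F^{ab}$, $\tilde F$ is the Hodge dual, and the divergence-free tensor $P$ is minus the double dual of the Riemann tensor. With $T_{ab}=F_{ac}F_b{}^c-\frac14g_{ab}F^2$,

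$$P^{abcd}F_{ab}F_{cd}=-R^{abcd}\tilde F_{ab}\tilde F_{cd}=R^{abcd}F_{ab}F_{cd}-4G^{ab}T_{ab}. \tag{6}$$

The small parameter is $\epsilon=\max(|c_1|,|c_2|,|\gamma|)/M^2$.

To reach the basis of Ref. [6], whose quantities we label K, set $g^K_{ab}=g_{ab}+4\gamma T_{ab}$. Since $4T_{ab}T^{ab}=(F^2)^2+(F\!\cdot\!\tilde F)^2$, this replaces $P$ by the Riemann tensor and $c_p+\gamma$ by $c_p-\gamma$ for $p=1,2$. Using $\operatorname{tr}F^4=\frac12(F^2)^2+\frac14(F\!\cdot\!\tilde F)^2$ and converting units gives

$$\gamma=\frac{\gamma_K}{4\pi},\qquad c_1=\gamma+\frac{2\alpha_K+\beta_K}{32\pi^2},\qquad c_2=\gamma+\frac{\beta_K}{64\pi^2},\qquad Q^2=\frac{Q_K^2}{4\pi}. \tag{7}$$

### B. Field equations

The gauge field satisfies

$$\nabla_a\Big[F^{ab}-2(c_1+\gamma)F^2F^{ab}-2(c_2+\gamma)(F\!\cdot\!\tilde F)\tilde F^{ab}\Big]-\gamma P^{abcd}\nabla_aF_{cd}=0. \tag{8}$$

To vary the metric, we use the middle form of Eq. (6), in which $\sqrt{-g}\,\tilde F^{ab}$ is metric independent. Two integrations by parts and $\nabla_a\tilde F^{ab}=0$ give

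$$\begin{gathered}G^{ab}-2T^{ab}+\gamma H^{ab}=(\text{terms quartic and algebraic in }F),\\
H^{ab}=2R^{(a}{}_{cde}\tilde F^{b)c}\tilde F^{de}-\tfrac12g^{ab}R_{cdef}\tilde F^{cd}\tilde F^{ef}-2R_{cd}\tilde F^{ac}\tilde F^{bd}-2\nabla_c\tilde F^{ad}\nabla_d\tilde F^{bc}.\end{gathered} \tag{9}$$

## IV. Coupled Propagation of Photons and Gravitons

### A. Transport equation

Consider any solution of Eqs. (8) and (9). Let $k_a=\nabla_a\Theta$ be null, and let a dot denote $d/d\tau=k^a\nabla_a$. Choose parallel-transported orthonormal vectors $e_1,e_2$ orthogonal to $k$.

At order $\omega^2$, the linearized equations force a high-frequency wave to be transverse, up to gauge:

$$\delta A_a=X_ie^i_a\,e^{i\Theta},\qquad \delta g_{ab}=h_{ij}e^i_ae^j_b\,e^{i\Theta},\qquad h=2\begin{pmatrix}Y_1&Y_2\\Y_2&-Y_1\end{pmatrix}. \tag{10}$$

The background enters through

$$E_i=F_{ab}e_i^ak^b,\quad B_i=\tilde F_{ab}e_i^ak^b,\quad \mathcal C_{ij}=C_{acbd}e_i^ak^ce_j^bk^d,\quad \mathcal E=\begin{pmatrix}E_1&E_2\\-E_2&E_1\end{pmatrix}, \tag{11}$$

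where $C_{abcd}$ is the Weyl tensor. The vector $B$ is $E$ rotated by a right angle, so $EE^T+BB^T=\mathcal E\mathcal E^T=|E|^2\mathbb 1$. We write $(XE)^{\rm TF}$ for the symmetric trace-free part of $X_iE_j$.

The amplitudes are determined at order $\omega$. We project the equations on the polarizations (10). This eliminates the subleading amplitudes, because these polarizations lie in the kernel of the symmetric leading operator. We also divide out the common focusing factor.

In Lorenz and harmonic gauge, the Einstein–Maxwell terms contribute $2i\dot X+ihE$ to Eq. (8). They contribute $2i\dot h-8i(XE)^{\rm TF}$ to $-2$ times Eq. (9). These are the known conversion equations [12, 13].

Among the corrections we keep those with two derivatives acting on the wave, since the others are smaller by $1/(\omega M)$. Omitting the phase factor, we have $\delta F_{ab}=2ik_{[a}X_{b]}$, $\delta R_{ab}=0$ and

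$$\delta P_{abcd}=\delta R_{abcd}=\tfrac12\big(k_ak_ch_{bd}+k_bk_dh_{ac}-k_bk_ch_{ad}-k_ak_dh_{bc}\big). \tag{12}$$

On the background, $R_{ab}k^ak^b=2|E|^2$, and hence $P_{acbd}e_i^ak^ce_j^bk^d=\mathcal C_{ij}-|E|^2\delta_{ij}$. The corrections to Eq. (8) are therefore

$$\begin{aligned}\text{quartic terms}&\to8\big[(c_1+\gamma)EE^T+(c_2+\gamma)BB^T\big]X,\\
-\gamma P^{abcd}\nabla_a\delta F_{cd}&\to2\gamma(\mathcal C-|E|^2)X,\\
-\gamma\,\delta P^{abcd}\nabla_aF_{cd}&\to\gamma h\dot E.\end{aligned} \tag{13}$$

In $H^{ab}$ only the first and last terms contribute. The first gives $2((hB)B)^{\rm TF}=|E|^2h$.

For the last term, write $\delta\tilde F_{ab}=2ik_{[a}\tilde X_{b]}$, which gives $-4(\tilde X\dot B)^{\rm TF}$. The identity $\tilde F\cdot\delta\tilde F=-F\cdot\delta F$ shows that $X\to\tilde X$ and $E\to B$ are opposite right-angle rotations. Hence $(\tilde X\dot B)^{\rm TF}=(X\dot E)^{\rm TF}$, and

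$$\delta H^{\rm TF}=|E|^2h-4(X\dot E)^{\rm TF}. \tag{14}$$

Now $hE=2\mathcal EY$, and the $11$ and $12$ components of $(XE)^{\rm TF}$ form the vector $\frac12\mathcal E^TX$. With $\Psi=(X,Y)$ we obtain

$$\dot\Psi=(\mathcal G+i\mathcal N)\Psi,\qquad \mathcal G=\begin{pmatrix}0&-\mathcal E\\ \mathcal E^T&0\end{pmatrix},\qquad \mathcal N=\begin{pmatrix}\mu+3\gamma|E|^2&\gamma\dot{\mathcal E}\\ \gamma\dot{\mathcal E}^T&-\gamma|E|^2\end{pmatrix}, \tag{15}$$

where

$$\mu=\gamma\,\mathcal C+4c_1EE^T+4c_2BB^T. \tag{16}$$

The two off-diagonal blocks of $\mathcal N$ came from different field equations. They are transposes of each other, as the action principle requires.

### B. Reduced form

Assume $|\gamma E|\ll1$ and substitute

$$\Psi\to(1+i\gamma\Sigma)\Psi,\qquad \Sigma=\begin{pmatrix}0&\mathcal E\\ \mathcal E^T&0\end{pmatrix}.$$

This leaves scattering amplitudes unchanged, because $\Sigma$ vanishes at infinity. On a stationary background it also leaves mode frequencies unchanged.

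The substitution replaces $\mathcal N$ by $\mathcal N-\gamma\dot\Sigma+\gamma[\mathcal G,\Sigma]$. Since $[\mathcal G,\Sigma]=2|E|^2\operatorname{diag}(-\mathbb 1,\mathbb 1)$, the result is $\operatorname{diag}(\mu,0)+\gamma|E|^2\mathbb 1$.

The last term is a phase common to all polarizations. It is absorbed by changing the eikonal equation to $k^2=2\gamma|E|^2$. The transport law becomes

$$\boxed{\ \dot X=-\mathcal EY+i\mu X,\qquad \dot Y=\mathcal E^TX\ } \tag{17}$$

along null geodesics of

$$\hat g_{ab}=g_{ab}+2\gamma F_{ac}F_b{}^c. \tag{18}$$

Equation (15) also shows why the metric perturbation cannot be dropped. Freezing $g$ gives the photon cone $\frac12k^2=\mu+3\gamma|E|^2$. Freezing $g^K$ instead, the first two lines of Eq. (13) in that basis give $\frac12k_K^2=\mu-3\gamma|E|^2$, which is $\frac12k^2=\mu-\gamma|E|^2$. The two cones refer to the same theory but differ by $4\gamma|E|^2$. For $Q\sim M$ this difference is as large as the effect of $\gamma$ itself.

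## V. Photon Surface of the Corrected Reissner–Nordström Black Hole

### A. Background

Write $ds^2=-N^2(1-2\mathcal M/r)dt^2+(1-2\mathcal M/r)^{-1}dr^2+r^2d\Omega^2$. A radial electric field $e$ has $F^2=-2e^2$ and $P^{abcd}F_{ab}F_{cd}=-8e^2\mathcal M/r^3$. Eliminating $e$ at fixed charge gives the reduced Lagrangian

$$N\Big[4\mathcal M'-\frac{2Q^2}{r^2}+\frac{4(c_1+\gamma)Q^4}{r^6}-\frac{8\gamma Q^2\mathcal M}{r^5}\Big]. \tag{19}$$

Its first-order solution, equivalent to that of Refs. [4, 6], is

$$N=1+\frac{\gamma Q^2}{2r^4},\qquad \mathcal M=M-\frac{Q^2}{2r}-\frac{\gamma MQ^2}{2r^4}+\frac{(c_1+2\gamma)Q^4}{5r^5}. \tag{20}$$

Passing to $\hat g$ multiplies the $(t,r)$ block by $1-2\gamma Q^2/r^4$. From now on we define $u=1/r-\gamma Q^2/(2r^5)$. Substitution gives

$$\frac{d\hat s^2}{r^2}=-U_g\,dt^2+\frac{n_g^2}{U_g}du^2+d\Omega^2,\qquad U_g=U_0(u)-\eta Q^4u^8,\qquad n_g=1+\gamma Q^2u^4, \tag{21}$$

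with

$$\eta=\frac{2c_1-\gamma}{5}. \tag{22}$$

The function $U_g$ has a double zero when $M=|Q|-\eta/(2|Q|)$. Thus, at every charge, the geometrical correction to the potential is set by the shift of the extremality bound. The weak gravity conjecture for black holes corresponds to $\eta>0$ [4].

### B. Polarization eigenmodes

Take $e_1$ in the orbital plane and $e_2$ normal to it. In the static frame, the component of $k$ transverse to the radial direction is $Lu$. Hence $\mathcal E=E\,\mathbb 1$ with $E=|Q|Lu^3$, and $\mathcal C=3L^2u^2(Mu^3-Q^2u^4)\operatorname{diag}(-1,1)$.

Equation (17) splits into a polar pair $(X_1,Y_1)$ and an axial pair $(X_2,Y_2)$. With $\sigma=(-1)^p$, the diagonal entries of $\mu$ are

$$\mu_p=L^2u^2\nu_p,\qquad \nu_p=\rho_3u^3+\rho_4u^4,\qquad \rho_3=3\sigma\gamma M,\qquad \rho_4=(4c_p-3\sigma\gamma)Q^2. \tag{23}$$

The local eigenvalues of each pair give

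$$\tfrac12\hat g^{ab}k_ak_b=\frac{\mu_p}{2}\pm\sqrt{E^2+\frac{\mu_p^2}{4}}. \tag{24}$$

Equation (24) has two limits.

- If $|\mu_p|\ll E$, the eigenmodes are the equal mixtures $X_p\pm iY_p$, with eigenvalues $\pm E+\mu_p/2$. An expansion in the couplings at fixed frequency and $Q\ne0$ always lies in this regime.
- If $|\mu_p|\gg E$ wherever conversion would be appreciable, mixing is suppressed, as in flat space [14]. The eigenvalues are $\mu_p$ for the photon and $0$ for the graviton. This is compatible with $|\gamma E|\ll1$ when $|c_p|\gg|\gamma|$ or the charge is very small.

We cover both limits by writing the correction as $w\mu_p$. The weight is $w=1/2$ for mixed modes, $w=1$ for decoupled photons and $w=0$ for decoupled gravitons. Apart from the coupling-independent term $\pm E$, the dispersion relation is

$$-\frac{\omega^2}{U_g}+\frac{U_g}{n_g^2}k_u^2+L^2(1-2w\nu_p)=0. \tag{25}$$

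Its rays satisfy

$$\Big|\frac{d\phi}{du}\Big|=\frac{n}{\sqrt{s-U}},\qquad U=U_g(1-2w\nu_p),\qquad n=n_g(1-2w\nu_p). \tag{26}$$

The metric $g^K$ differs from $\hat g$ only by a factor $1+2\gamma Q^2u^4$ in the angular block. The geodesics used in Ref. [6] are therefore recovered by the formal replacement $w\sigma\gamma\to0$, $4wc_p\to\gamma$ at fixed $\eta$. We call this the *geodesic replacement* and use it as a check.

### C. Critical impact parameter and instability

The critical impact parameter obeys $b_c^{-2}=\max U$, so its shift follows from evaluating $\delta U$ at $u_c$:

$$\frac{\delta b_c}{b_c}=\frac{3\eta q^2u_c^2}{2(1-q)}+w\nu_c,\qquad \nu_c\equiv\nu_p(u_c)=u_c^2\big[\sigma\gamma(1-q)+4c_pq\big]. \tag{27}$$

All shifts are taken at fixed $M$ and $Q$. We do not quote a photon sphere radius, because it changes under field redefinitions.

By Eq. (26), a nearby ray leaves the circular orbit as $e^{\phi/\bar a}$, where $\bar a=n/\sqrt{-U''/2}$ at the maximum. Let $V(x)=U/u_c^2$. At zeroth order $V''(1)=-2D$ and $V'''(1)=-4(1-4q)$, and the maximum moves by $\delta x=\delta V'/(2D)$. Therefore

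$$\begin{aligned}\frac{\delta\bar a}{\bar a}&=\Big[\delta n+\frac{\delta V''}{4D}-\frac{(1-4q)\,\delta V'}{2D^2}\Big]_{x=1}\\
&=u_c^2\Big[\gamma q-\frac{2\eta q^2(5-6q)}{D^2}-w\sigma\gamma(1-q)-\frac{4wc_p\,q(5-10q+8q^2)}{3D^2}\Big].\end{aligned} \tag{28}$$

## VI. Eikonal Quasinormal Modes

### A. The four branches

In Einstein–Maxwell theory, each parity sector decouples into two Moncrief equations [18]. They are labeled by the constants $3M\pm\sqrt{9M^2+4Q^2(\ell-1)(\ell+2)}$. For $\ell|Q|\gg M$, the Moncrief variables become the equal mixtures found above.

The two branches of a given parity have different frequencies. First-order perturbation theory thus retains only the diagonal element $\mu_p/2$, and each branch obeys Eq. (25) with $w=1/2$. The term $\pm E$ adds $\mp2|Q|Lu$ to its left-hand side.

The WKB barrier formula [3], with $L=\ell+1/2$ and fixed overtone number $j$, then gives

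$$\omega_{p,\pm}\simeq\frac{\ell+\frac12\mp|Q|u_c}{b_c}-i\Big(j+\frac12\Big)\lambda,\qquad \lambda=\frac1{\bar a\,b_c}. \tag{29}$$

Inserting Eqs. (27) and (28), we find for either sign

$$\boxed{\ \operatorname{Re}\delta\omega_p=-\frac{\ell u_c^2}{b_c}\Big[\frac{3\eta q^2}{2(1-q)}+\frac{\sigma\gamma(1-q)}2+2c_pq\Big]\ } \tag{30}$$

and

$$\boxed{\ \frac{\delta\lambda_p}{\lambda}=qu_c^2\Big[-\gamma+\frac{\eta q(17-32q+12q^2)}{2(1-q)D^2}+\frac{4c_p(1-q)(1+2q)}{3D^2}\Big].\ } \tag{31}$$

The omitted terms in the radial potential are real and smaller by $1/\ell$. They affect Eq. (30) at order $\epsilon\ell^0$ and Eq. (31) at order $\epsilon/\ell$.

The axial–polar difference in damping is proportional to $c_2-c_1$. The difference in frequency is proportional to $\gamma(1-q)+2q(c_2-c_1)$. Hence, at any single nonzero charge, the two parities agree in both quantities if and only if $\gamma=0$ and $c_1=c_2$. The remaining interaction is the duality-invariant $T_{ab}T^{ab}$. This parallels the link between isospectrality, absence of birefringence and duality found in pure gravity [19].

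The parity average of the bracket in Eq. (30) is $3\eta q^2/[2(1-q)]+(c_1+c_2)q$. If $\eta>0$ and $c_1+c_2\ge0$, the mean frequency decreases and the mean critical impact parameter increases at every nonzero charge.

### B. Comparison with the near-horizon spectrum

The weight $w=1/2$ can be tested against an independent calculation. Set $Q=1$ and tune $M$ to extremality. The double zero of $U_g$ lies at $u_h=1+5\eta/2$, where $U_g''/2=1-10\eta$ and $\nu_p=4c_p$.

Static solutions of Eq. (25) behave as $|u-u_h|^{\pm\Delta_p}$ at large $\ell$, with

$$\frac{\Delta_p}{\ell}\simeq\frac{n}{\sqrt{U''/2}}\bigg|_{u_h}=1+\gamma+5\eta-4wc_p=1+2c_1-4wc_p. \tag{32}$$

This exponent is the $\mathrm{AdS}_2$ weight. It fixes the near-extremal frequencies $\omega=-i\kappa(\Delta_p+j)$, where $\kappa$ is the surface gravity.

Boyce and Santos obtained these modes from the full perturbation equations. Their combination $4c_7+c_8$ equals our $c_1-c_2$, and Eq. (3.23) of Ref. [8] gives for one Moncrief family

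$$\Delta_{\rm polar}=\ell,\qquad \Delta_{\rm axial}=\ell+(c_1-c_2)\frac{8\ell(\ell^2-1)}{4\ell^2-1}. \tag{33}$$

The other family has the same shifts at large $\ell$.

With $w=1/2$, Eq. (32) reproduces the vanishing polar shift, the axial shift $2(c_1-c_2)\ell$ and the cancellation of $\gamma$. Neither $w=1$ nor the geodesic replacement reproduces Eq. (33).

## VII. Weak-Field Gravitational Lensing

### A. Deflection angle and scattering matrix

For a function $\psi(u)$, define

$$J[\psi]=2\int_0^{u_0}\frac{\psi\,du}{\sqrt{s-U_0}},\qquad J_k=J[u^k], \tag{34}$$

where $u_0$ is the turning point. The RN deflection angle is $\alpha_0=J_0-\pi$.

Equation (26) gives $\alpha+\pi=4\partial_s\int n\sqrt{s-U}\,du$. The integrand vanishes at the turning point, so $\delta\alpha=J[\delta n]-\partial_sJ[\delta U]$. Writing $U_0=s-(s-U_0)$ shows that $\partial_sJ[U_0\psi]=(s\partial_s+\frac12)J[\psi]$. For every $b>b_c$ we then have

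$$\delta\alpha=\gamma Q^2J_4+\eta Q^4\partial_sJ_8+w(2s\partial_s-1)(\rho_3J_3+\rho_4J_4). \tag{35}$$

An incident photon is not an eigenmode, so we also need the scattering matrix. Let $\chi=\int E\,d\tau=|Q|J_1$ be the total conversion angle [13], and let $\tilde\chi(\tau)$ be the angle accumulated from periapsis.

At zeroth order, Eq. (17) rotates $(X_p,Y_p)$ by the rotation matrix $\mathsf R(\chi)$. The perturbation is $\frac i2\mu_p(1+\Gamma)$ with $\Gamma=\operatorname{diag}(1,-1)$, and

$$\mathsf R(\tfrac\chi2-\tilde\chi)\,\Gamma\,\mathsf R(\tfrac\chi2+\tilde\chi)=\Gamma\,\mathsf R(2\tilde\chi).$$

The part odd in $\tilde\chi$ integrates to zero, because the orbit is symmetric about periapsis. To first order,

$$\mathcal S_p=e^{iW_p}\begin{pmatrix}\cos\chi+\frac i2K_p&-\sin\chi\\ \sin\chi&\cos\chi-\frac i2K_p\end{pmatrix},\qquad K_p=\int\mu_p\cos2\tilde\chi\;d\tau, \tag{36}$$

where $W_p$ is the radial phase of Eq. (25) with $w=1/2$.

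The correction to a deflection angle is $-\partial_L$ of the correction to the corresponding phase. Converted waves and eigenmodes are therefore deflected according to Eq. (35) with $w=1/2$. For unconverted waves, away from the zeros of $\cos\chi$,

$$\delta\alpha^{\rm em,\,gw}_p=\delta\alpha\big|_{w=1/2}\mp\frac{\partial}{\partial L}\frac{K_p}{2\cos\chi}. \tag{37}$$

The upper sign applies to electromagnetic waves.

### B. Large impact parameter

For $b\gg M$ we have $u\simeq\cos\phi/b$, $\tilde\chi\simeq(|Q|/b)\sin\phi$ and $\chi\simeq2|Q|/b$. In Eq. (37), $\mu_p$ is weighted along the ray by $\frac12(1\pm\cos2\tilde\chi/\cos\chi)$. Up to terms of order $b^{-3}$, this weight is $1+Q^2u^2$ for photons and $-Q^2u^2$ for gravitons.

We use $\mu_p\,d\tau=L\nu_p\,d\phi$ and

$$J_3\simeq\frac4{3b^3}+\frac{15\pi M}{8b^4},\qquad J_4\simeq\frac{3\pi}{8b^4},\qquad J_5\simeq\frac{16}{15b^5}.$$

The results are

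$$\delta\alpha^{\rm em}_p=\frac{8\sigma\gamma M}{b^3}+\frac{3\pi}{8b^4}\Big[9\sigma\gamma(5M^2-Q^2)+(12c_p+\gamma)Q^2\Big]+O(b^{-5}) \tag{38}$$

and

$$\delta\alpha^{\rm gw}_p=\frac{3\pi\gamma Q^2}{8b^4}+O(b^{-5}),\qquad \alpha^{\rm gw}_2-\alpha^{\rm gw}_1=-\frac{128\,\gamma MQ^2}{5b^5}+O(b^{-6}). \tag{39}$$

The first term in Eq. (38) is the Drummond–Hathrell birefringence [5]. The quartic couplings enter at order $Q^2/b^4$, whereas the background geometry alone [6] first feels them at order $Q^4/b^6$. The splitting in Eq. (39) arises because a gravitational wave travels part of its path as light.

## VIII. Strong-Field Gravitational Lensing

### A. Reduction to the uncorrected deflection angle

A prime on $J_k$ will denote $\partial_s$. Integration by parts gives $\partial_sJ[u^{k+1}\partial_uU_0]=(k+1)J_k$. Combining this with $u\,\partial_uU_0-3U_0=Q^2u^4-u^2$ gives the first identity below. The second follows from $\int d(u\sqrt{s-U_0})=0$.

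$$Q^2J'_{k+4}=J'_{k+2}-3sJ'_k+(k-\tfrac12)J_k,\qquad 2J_2=sJ_0+5MJ_3-3Q^2J_4. \tag{40}$$

Using $k=4,2,0$ in turn, we find

$$Q^4J_8'=(1-6sQ^2)J_4'-9s^2J_0'-\tfrac34sJ_0+\tfrac{15}4MJ_3+\tfrac54Q^2J_4. \tag{41}$$

The remaining derivatives are parameter derivatives of $\alpha_0(M,Q^2,s)$, since $\partial_M\alpha_0=2J_3'$ and $\partial_{Q^2}\alpha_0=-J_4'$. To first order, Eq. (35) becomes

$$\alpha=\alpha_0(M+\delta M,\,Q^2+\delta Q^2,\,s+\delta s)-\tfrac34\eta sJ_0+t_3J_3+t_4J_4, \tag{42}$$

where

$$\begin{gathered}\delta M=ws\rho_3,\qquad \delta Q^2=-2ws\rho_4-\eta(1-6sQ^2),\qquad \delta s=-9\eta s^2,\\
t_3=\tfrac{15}4\eta M-w\rho_3,\qquad t_4=(\gamma+\tfrac54\eta)Q^2-w\rho_4.\end{gathered} \tag{43}$$

### B. Strong deflection coefficients for arbitrary charge

As $b\to b_c$, Eq. (3) gives $J_k=u_c^k[J_0-2(I_0+\dots+I_{k-1})]+o(1)$, where $I_k=\int_0^1x^k\,dx/y$. These integrals are elementary:

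$$\begin{gathered}I_0=\frac2{\sqrt q}\arctan\frac{\sqrt q}{\sqrt v+\sqrt D},\\ (k+1)qI_{k+1}=(2k+1)vI_k+kvI_{k-1}-\sqrt D+\delta_{k0}\sqrt v.\end{gathered} \tag{44}$$

The recursion follows by integrating $d(x^ky)$.

Equation (42) modifies the RN asymptotics in three further ways.

(i) The shifted parameters change $q$. From $M^2/Q^2=(1+2q)^2/(9q)$,

$$\delta q=\frac{1+2q}{D}\Big(u_c^2\,\delta Q^2-\frac{2q\,\delta M}{M}\Big)_{s=s_c}.$$

(ii) They multiply $b/b_c$ inside the logarithm by $1+z(s)$, where

$$z(s)=-\frac{\delta s}{2s}-\frac{2u_c^3\,\delta M-u_c^4\,\delta Q^2}{2s_c}.$$

The divergence moves by $\delta b_c/b_c=-z(s_c)$, which agrees with Eq. (27). Near the new critical value, the argument of the logarithm is rescaled by $1+Z$, with $Z=-2s_c\,dz/ds$.

(iii) The last three terms of Eq. (42) multiply $J_0$ by $1+\xi$, with $\xi=-\frac34\eta s_c+t_3u_c^3+t_4u_c^4$.

Inserting Eq. (43) gives

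$$\begin{aligned}\delta q&=-\frac{(1+2q)u_c^2}{D}\Big[\eta(1-2q+2q^2)+\tfrac83wc_p\,q(1-q)\Big],\\
Z&=2w\nu_c-3\eta(1+q)u_c^2,\\
\xi&=\big[\gamma q+\eta(1+4q)\big]u_c^2-w\nu_c.\end{aligned} \tag{45}$$

The strong deflection coefficients are then

$$\boxed{\begin{aligned}\bar a&=\bar a_0\Big(1+\frac{\delta q}D+\xi\Big),\\
\bar b&=\bar b_0(q+\delta q)+\xi(\bar b_0+\pi)-\bar a_0Z-2t_3u_c^3\sum_{k=0}^2I_k-2t_4u_c^4\sum_{k=0}^3I_k.\end{aligned}} \tag{46}$$

The first line agrees with the local calculation (28).

In the mixed regime, Eq. (46) with $w=1/2$ describes eigenmodes and converted waves. For unconverted waves, the last term of Eq. (37) must be added. Integration by parts gives $K_p=-\frac12\int\sin2\tilde\chi\;d(\mu_p/E)$, so $K_p$ stays bounded as $b\to b_c$. The part of the correction to $\mathcal S_p$ that grows with the number of windings thus has weight $1/2$ in every channel.

### C. Extremal and weakly charged black holes

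For $M=|Q|=1$, the two sums in Eq. (46) equal $2\pi+5-6\sqrt2$ and $4\pi+(34-44\sqrt2)/3$. With $\Lambda=\log(8-4\sqrt2)$,

$$\begin{aligned}b_c={}&4+\frac\eta8+w\Big(\frac{3\sigma\gamma}4+c_p\Big),\\
\bar a={}&\sqrt2\Big[1+\frac{\gamma-7\eta}{16}-w\Big(\frac{3\sigma\gamma}{16}+c_p\Big)\Big],\\
\bar b={}&-\pi+2\sqrt2\Lambda-\frac\eta{48}\big(430-665\sqrt2+120\pi+42\sqrt2\Lambda\big)\\
&+\frac\gamma{24}\big(44\sqrt2-34-12\pi+3\sqrt2\Lambda\big)+\frac{w\sigma\gamma}8\big(5\sqrt2-4-3\sqrt2\Lambda\big)\\
&+\frac{wc_p}6\big(22-23\sqrt2+12\pi-12\sqrt2\Lambda\big).\end{aligned} \tag{47}$$

Under the geodesic replacement and the dictionary (7), all three expressions reduce to the extremal results of Ref. [6]. For example, $b_c\to4+(2\alpha_K+\beta_K+44\pi\gamma_K)/(640\pi^2)$.

For $2M=1$ and small charge, the same replacement gives

$$\delta\bar a=-\frac{32\gamma Q^2}{243},\qquad \delta\bar b=\frac{16\gamma Q^2}{243}\Big[6-4\sqrt3-2\log\big(216(7-4\sqrt3)\big)\Big].$$

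These also agree with Ref. [6].

## IX. Extension to Kerr–Newman Black Holes

We do not have the corrected Kerr–Newman metric at general spin. By Eq. (17), however, the metric correction shifts all four branches equally. Their differences can be computed on the uncorrected solution.

Consider a subextremal hole with $Q\neq0$ and the modes with $\ell=m\gg M/|Q|$. They are concentrated on the equatorial circular null orbit [20]. We take the spin parameter $a$ positive for corotating and negative for counterrotating modes.

Let $\Delta=r^2-2Mr+a^2+Q^2$ and $\zeta=\sqrt{Mr-Q^2}$. The orbit is the exterior double root of $[\omega(r^2+a^2)-aL]^2-\Delta(L-a\omega)^2$. This condition gives

$$\begin{gathered}r^2-3Mr+2Q^2+2a\zeta=0,\qquad \sqrt\Delta=\zeta-a,\\ L-a\omega=\frac{\omega r^2}\zeta,\qquad \dot t=\frac{\omega(r^2+a\zeta)}{\zeta(\zeta-a)}.\end{gathered} \tag{48}$$

On the equator, the Maxwell and Weyl tensors have the same components in the Carter frame [21] as in the static RN frame. The transverse component of $k$ is $(L-a\omega)/r$. Reflection symmetry ensures that the unit normal $e_2$ is parallel transported. Hence $E$ and $\mu_p$ are those of Sec. V B with $L\to L-a\omega$, and they are constant along the orbit.

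Let $\omega_g$ be the eikonal frequency of a scalar wave on $\hat g$. A mode of frequency $\omega$ has an amplitude $\Psi\propto e^{-i(\omega-\omega_g)t}$ relative to that wave. Equation (17) then equates $-(\omega-\omega_g)\dot t$ with the right-hand side of Eq. (24). Setting $L=m$ and expanding to first order,

$$\omega_{p,\pm}\simeq\omega_g\mp\frac{|Q|(\zeta-a)}{r(r^2+a\zeta)}-\frac{m\,r^2(\zeta-a)}{2(r^2+a\zeta)^2}\,\nu_p(1/r). \tag{49}$$

The two parities are isospectral in Einstein–Maxwell theory [22]. Since $\nu_2-\nu_1=[6\gamma\zeta^2+4(c_2-c_1)Q^2]/r^4$, the corrections split them by

$$\boxed{\ \omega_{2,\pm}-\omega_{1,\pm}=-m\,\frac{(\zeta-a)\big[3\gamma\zeta^2+2(c_2-c_1)Q^2\big]}{r^2(r^2+a\zeta)^2}+O(\epsilon m^0).\ } \tag{50}$$

For $a=0$ this agrees with Eq. (30). At every spin, the splitting involves only the two duality-violating couplings $\gamma$ and $c_2-c_1$.

## X. Conclusion and Discussion

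We have derived the geometrical optics of four-derivative Einstein–Maxwell theory with both photons and gravitons dynamical. The result is one common metric $\hat g$, the usual conversion term, and a refractive matrix $\mu$ that acts only on the photon.

On the RN background, conversion halves the refractive correction to the eigenmodes. This yields closed formulas for the eikonal spectrum and the strong deflection coefficients at all charges. They depend on all three couplings, whereas background geodesics are sensitive to only two combinations. The factor of one half is confirmed by the near-horizon spectrum of Ref. [8].

In the mixed regime, the frequency shifts are smaller than the splitting between the two Moncrief branches. They should be understood as small corrections to frequencies and phases, and we make no claim that they can be resolved observationally.

For Kerr–Newman black holes we have determined the splitting of the equatorial modes, but not their common shift. That shift requires the corrected rotating metric. Inclined orbits are also governed by Eq. (17), but its coefficients then vary periodically along the ray, and we have not solved that problem.

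## References

[1] C.-M. Claudel, K. S. Virbhadra and G. F. R. Ellis, J. Math. Phys. **42**, 818 (2001).

[2] V. Bozza, Phys. Rev. D **66**, 103001 (2002).

[3] B. F. Schutz and C. M. Will, Astrophys. J. Lett. **291**, L33 (1985); V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. D **79**, 064016 (2009).

[4] Y. Kats, L. Motl and M. Padi, JHEP **12** (2007) 068.

[5] I. T. Drummond and S. J. Hathrell, Phys. Rev. D **22**, 343 (1980); R. D. Daniels and G. M. Shore, Nucl. Phys. B **425**, 634 (1994).

[6] T. Kanai, arXiv:2605.27953.

[7] T. Kanai, arXiv:2606.19773.

[8] W. L. Boyce and J. E. Santos, arXiv:2506.10074.

[9] C.-Y. Chen, A. De Felice and S. Tsujikawa, JCAP **07** (2024) 022; O. S. Stashko, R. A. Konoplya and M. P. Hertzberg, arXiv:2609.09419.

[10] Y. Ji and Z.-W. Long, arXiv:2607.08333.

[11] S. Cremonini, B. McPeak and Y. Tang, arXiv:2312.17328.

[12] M. E. Gertsenshtein, Sov. Phys. JETP **14**, 84 (1962); U. H. Gerlach, Phys. Rev. Lett. **32**, 1023 (1974).

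[13] M. Ould El Hadj and S. R. Dolan, arXiv:2106.09731.

[14] G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).

[15] N. Tsukamoto and Y. Gong, Phys. Rev. D **95**, 064034 (2017).

[16] G. W. Horndeski, J. Math. Phys. **17**, 1980 (1976).

[17] I. Davies and H. S. Reall, Phys. Rev. D **106**, 104019 (2022).

[18] V. Moncrief, Phys. Rev. D **9**, 2707 (1974); **10**, 1057 (1974).

[19] P. A. Cano and M. David, arXiv:2407.12080; I. Bah, E. Berti, V. De Luca, B. Ganchev and D. Pereñiguez, arXiv:2605.03018.

[20] B. Mashhoon, Phys. Rev. D **31**, 290 (1985); S. R. Dolan, Phys. Rev. D **82**, 104003 (2010).

[21] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[22] C. Weller, D. Li, P. Wagle, Y. Chen and N. Yunes, arXiv:2610.03701.
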